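\documentclass[11pt]{article}
\usepackage[total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CON}[THM]{Conjecture}
\newtheorem*{THM1}{Theorem 1.3}
\newcommand{\pf}{\noindent\textbf{Proof}.\quad}

\begin{document}
\title{The online list edge coloring conjecture is false}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{\textbf{Abstract}.}
The list edge coloring conjecture asserts that a multigraph with chromatic index $k$ can be edge colored from any lists of size $k$. Its online version asserts the same when the lists are revealed one color at a time. The two main methods that give exact cases of the conjecture, the kernel method and the Alon--Tarsi method, both prove the online statement. We show that the online conjecture is false. For every $k\ge 3$, we construct infinitely many connected simple $k$-regular class~1 graphs whose edges cannot be colored online from lists of size $k$. For $k=3$, there is an example on ten vertices.

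\section{Introduction}

Graphs here are finite and simple, while multigraphs are finite and loopless and may have parallel edges. For a multigraph $G$ and $X\subseteq V(G)$, let $\partial(X)$ be the set of edges with exactly one end in $X$, and write $\partial(v)$ for $\partial(\{v\})$. Let $[1,k]=\{1,\ldots,k\}$. An \emph{edge $k$-coloring} of $G$ is a map $\varphi:E(G)\to[1,k]$ that is \emph{proper}, meaning that edges with a common end get distinct colors. For $F\subseteq E(G)$, we write $\varphi(F)$ for the set of colors used on $F$. The least $k$ admitting such a coloring is the \emph{chromatic index} $\chi'(G)$, and $G$ is \emph{class~1} if $\chi'(G)$ equals the maximum degree $\Delta(G)$.

The class~1 graphs of large degree relative to their order are now well understood. Glock, K\"uhn and Osthus~\cite{GKO} and Shan~\cite{Shan} characterized them among dense, almost regular quasirandom graphs, and Chen, Folz and Shan~\cite{CFS} recently proved the overfull conjecture for all large graphs. A more demanding question is whether $\chi'(G)$ colors still suffice when each edge has its own list of available colors. The \emph{list chromatic index} $\chi'_\ell(G)$ is the least $k$ such that $E(G)$ has a proper coloring from every assignment of lists of size $k$. The following conjecture was made independently by several authors; see~\cite{JT} for its history.

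\begin{CON}[List edge coloring conjecture]\label{con:list}
Every multigraph $G$ satisfies $\chi'_\ell(G)=\chi'(G)$.
\end{CON}

Galvin~\cite{Galvin} proved Conjecture~\ref{con:list} for bipartite multigraphs by the kernel method. The polynomial method of Alon and Tarsi~\cite{AT} has given it for regular planar class~1 multigraphs~\cite{EG}, for complete graphs of odd order~\cite{HJ}, and for complete graphs of prime degree~\cite{Sch14}. Kahn~\cite{Kahn} proved it asymptotically. Its analogue for total colorings was recently disproved by Noel~\cite{Noel}.

In 2009, Schauz~\cite{Sch09} and Zhu~\cite{Zhu} introduced an online form of list coloring. For edges, it is the following game between Lister and Painter. Initially, every edge is uncolored and has $k$ tokens. In each round, Lister \emph{marks} a nonempty set of uncolored edges, and each marked edge loses a token. Painter then chooses a matching among the marked edges and gives it a new color. Lister wins if some uncolored edge has no token at the end of a round, and Painter wins if all edges become colored. We call $G$ \emph{$k$-edge-paintable} if Painter has a winning strategy. The least such $k$ is the \emph{paint index} $\chi'_P(G)$. Ordinary list coloring corresponds to Lister announcing all of her moves in advance, so $\chi'(G)\le\chi'_\ell(G)\le\chi'_P(G)$.

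Schauz~\cite{Sch09,Sch10} showed that the kernel method and the Alon--Tarsi method both bound the paint index. Consequently, all the exact results above hold online. This is the evidence for the online strengthening of Conjecture~\ref{con:list}.

\begin{CON}[Online list edge coloring conjecture]\label{con:online}
Every multigraph $G$ satisfies $\chi'_P(G)=\chi'(G)$.
\end{CON}

Conjecture~\ref{con:online} holds when $\chi'(G)\le2$, as $G$ is then bipartite. We disprove it for every other value of the chromatic index.

\begin{THM}\label{thm:main}
For every integer $k\ge3$, there are infinitely many connected simple $k$-regular graphs $G$ with $\chi'(G)=k$ and $\chi'_P(G)\ge k+1$.
\end{THM}

Our smallest example is easy to describe. Let $G_{10}$ be the cubic graph obtained from $K_{3,3}$ by replacing each of two vertices on the same side by a triangle.

\begin{THM}\label{thm:ten}
The graph $G_{10}$ is class~1 and is not $3$-edge-paintable.
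\end{THM}

The graph $G_{10}$ is glued along $3$-edge cuts from $K_{3,3}$ and two copies of $K_4$. The kernel method shows that $K_{3,3}$ is $3$-edge-paintable, and the Alon--Tarsi method shows the same for $K_4$. Thus the online conclusions of the two methods cannot be combined, even across such cuts.

Theorem~\ref{thm:main} does not decide Conjecture~\ref{con:list}, because our strategy for Lister depends on Painter's replies. It does show that, for each fixed $k\ge3$, a proof of that conjecture must use advance knowledge of the lists. For instance, the online kernel and Alon--Tarsi theorems~\cite{Sch09,Sch10} state that either kind of orientation below makes $G$ $k$-edge-paintable. Hence we have the following consequence.

\begin{COR}
For every $k\ge3$, there is a $k$-regular class~1 graph $G$ with the following property. No orientation of the line graph of $G$ with maximum outdegree at most $k-1$ is kernel-perfect, and no such orientation has different numbers of even and odd spanning Eulerian subdigraphs.
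\end{COR}

For large $k$, our graphs have order much greater than $k$, and we do not know whether Conjecture~\ref{con:online} holds for large graphs of linear degree.

Section~2 collects the tools we need on the game and on edge colorings. In Section~3, we exhibit a nine-vertex configuration that lets Lister win in every cubic multigraph containing it. In Section~4, we construct a $k$-regular class~1 multigraph in which any three color classes of any edge $k$-coloring contain this configuration, and we deduce Theorem~\ref{thm:main}.

\section{Preliminaries}

\subsection{Properties of the painting game}

At a given position of the game, let $t(e)$ be the number of tokens on an uncolored edge $e$. We say that Lister \emph{wins} from a position if she has already won or has a winning strategy from it. When describing a strategy for Lister, we may assume that Painter colors at least one edge in each round. If he does not, she treats one marked edge as colored and never marks it again. Thus, when the marked edges are pairwise adjacent, Painter colors exactly one of them.

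\begin{LEM}\label{lem:lists}
Let $F$ be a set of uncolored edges, and let each $e\in F$ have a list $L(e)$ with $|L(e)|\ge t(e)$. If $F$ has no proper coloring from these lists, then Lister wins.
\end{LEM}

\pf Lister takes the colors in turn. For each color, she marks the uncolored edges of $F$ whose lists contain it, if there are any. Painter's replies form a proper partial coloring from the lists, so some $e\in F$ stays uncolored. This edge is marked for every color of $L(e)$, and hence runs out of tokens. \qed

\medskip
In particular, Lister wins if two adjacent uncolored edges have one token each, or if three pairwise adjacent uncolored edges have at most two tokens each.

\begin{LEM}\label{lem:force}
In each situation below, Lister can either win or achieve the stated outcome, marking only the edges mentioned.
\begin{enumerate}[(i)]
\item Suppose $t(e)=1$ and $F$ is a set of uncolored edges adjacent to $e$. Then every edge of $F$ loses one token and stays uncolored.
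\item Suppose $e,f,g$ are pairwise adjacent uncolored edges with $t(e),t(f)\le2$. Then $g$ loses two tokens and stays uncolored.
\end{enumerate}
\end{LEM}

\pf For (i), Lister marks $F\cup\{e\}$. Painter must color $e$, so he colors no edge of $F$. For (ii), Lister marks the uncolored edges among $e,f,g$ in two consecutive rounds. Painter can color only one of them per round, and he must color both $e$ and $f$. \qed

\medskip
We refer to the move in (i) as \emph{playing $e$ against $F$}.

\subsection{Results on edge colorings}

The first lemma is a standard form of the Parity Lemma.

\begin{LEM}\label{lem:parity}
Let $G$ be a $k$-regular multigraph, and let $X\subseteq V(G)$ with $|X|$ odd and $|\partial(X)|=k$. If the edges incident with $X$ are properly colored from $[1,k]$, then each color appears exactly once on $\partial(X)$.
\end{LEM}

\pf Each color class is a matching that covers $X$. As $|X|$ is odd, each of the $k$ classes contains an edge of $\partial(X)$. \qed

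\begin{LEM}\label{lem:cut}
Consider the game with three initial tokens on a cubic multigraph $G$. Let $X\subseteq V(G)$ with $|X|$ odd and $|\partial(X)|=3$, and suppose that all edges incident with $X$ are uncolored. Then Lister wins if all edges of $\partial(X)$ have at most two tokens, or if two of them have one token each.
\end{LEM}

\pf In the first case, give the list $\{1,2\}$ to the edges of $\partial(X)$. In the second case, give the list $\{1\}$ to the two edges. Give the list $\{1,2,3\}$ to all other edges incident with $X$, and apply Lemmas~\ref{lem:parity} and~\ref{lem:lists}. \qed

\medskip
Let $v$ be a vertex of a $k$-regular multigraph $H$, and let $X_1,X_2,X_3$ be disjoint, possibly empty sets with union $\partial(v)$. The \emph{triangle expansion} at $v$ with respect to $(X_1,X_2,X_3)$ replaces $v$ by three vertices $v_1,v_2,v_3$. For each $i$, it attaches the edges of $X_i$ to $v_i$ and adds a set $Y_i$ of $|X_i|$ parallel edges between the other two new vertices. The resulting multigraph $H'$ is $k$-regular, and we regard $E(H)$ as a subset of $E(H')$.

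\begin{LEM}\label{lem:triangle}
Every edge $k$-coloring of $H$ extends to one of $H'$. Every edge $k$-coloring $\varphi$ of $H'$ restricts to one of $H$ and satisfies $\varphi(Y_i)=\varphi(X_i)$ for each $i\in[1,3]$.
\end{LEM}

\pf To extend a coloring, give $Y_i$ the colors of $X_i$. Conversely, the $k$ edges of $Y_1\cup Y_2\cup Y_3$ are pairwise adjacent, so $\varphi$ uses each color exactly once on them. Since every color appears at $v_1$, we get $\varphi(X_1)=[1,k]\setminus\varphi(Y_2\cup Y_3)=\varphi(Y_1)$. The same holds for $X_2$ and $X_3$. In particular, the edges of $X_1\cup X_2\cup X_3$ have distinct colors. \qed

\medskip
To remove parallel edges, we use a familiar replacement in the spirit of Meredith~\cite{Meredith}. We need to check that it preserves a win for Lister.

\begin{LEM}\label{lem:simple}
Let $k\ge3$, and let $H$ be a connected $k$-regular class~1 multigraph that is not $k$-edge-paintable. Then there is a connected simple $k$-regular class~1 graph $G$ with $|V(G)|>|V(H)|$ that is not $k$-edge-paintable.
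\end{LEM}

\pf For each edge $e=uv$ of $H$, take a new copy of $K_{k,k}$ on a vertex set $W_e$, and choose an edge $u'v'$ of this copy. Replace $e$ and $u'v'$ by $uu'$ and $vv'$. The resulting graph $G$ is connected, simple and $k$-regular. Given an edge $k$-coloring $\varphi$ of $H$, color each copy of $K_{k,k}$ so that $u'v'$ gets $\varphi(e)$, and then move this color to $uu'$ and $vv'$. Thus $G$ is class~1.

Lister simulates her winning strategy on $H$. Whenever that strategy marks $e$, she marks all uncolored edges incident with $W_e$. Until she reaches a position that she wins directly, she maintains the following condition for each edge $e$ that is uncolored in the simulated game:
\begin{quote}
Both edges of $\partial(W_e)$ are uncolored, each vertex of $W_e$ is incident with exactly $t(e)$ uncolored edges, and each of these edges has $t(e)$ tokens.
\end{quote}
The condition holds initially. Suppose that $e$ is marked when it has $t$ tokens. If Painter's matching misses a vertex of $W_e$, then this vertex is left with $t$ uncolored edges having $t-1$ tokens each, and Lister wins by Lemma~\ref{lem:lists}. Otherwise, since $|W_e|$ is even, the matching contains both or neither of the edges of $\partial(W_e)$. Lister regards $e$ as colored exactly when it contains both.

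The edges regarded as colored in this round form a matching of $H$, and the condition is preserved. Eventually some uncolored edge $e$ of $H$ has no token. The edges of $\partial(W_e)$ are then uncolored and have no token, so Lister wins on $G$. \qed

\section{Painting cubic multigraphs}

Let $D$ be the graph on the nine vertices $x_i,y_i,z_i$, for $i\in[1,3]$, consisting of the triangles $x_1x_2x_3$ and $y_1y_2y_3$ and the edges $e_i=x_iz_i$ and $f_i=y_iz_i$. We name the triangle edges by
\[
a_1=x_2x_3,\quad a_2=x_1x_3,\quad a_3=x_1x_2,\qquad
b_1=y_2y_3,\quad b_2=y_1y_3,\quad b_3=y_1y_2.
\]
When $D$ is an induced subgraph of a cubic multigraph, each $z_i$ is incident with exactly one edge leaving $V(D)$, which we call $g_i$. (See Figure~\ref{fig:D}.)

\begin{figure}[!htb]
\begin{center}
\begin{tikzpicture}[v/.style={draw,circle,fill=white,inner sep=1pt,minimum size=6mm}]
\node[v] (x1) at (0,3) {$x_1$};
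\node[v] (x2) at (1.4,1.5) {$x_2$};
\node[v] (x3) at (0,0) {$x_3$};
\node[v] (z1) at (4,3) {$z_1$};
\node[v] (z2) at (4,1.5) {$z_2$};
\node[v] (z3) at (4,0) {$z_3$};
\node[v] (y1) at (8,3) {$y_1$};
\node[v] (y2) at (6.6,1.5) {$y_2$};
\node[v] (y3) at (8,0) {$y_3$};
\draw[thick] (x1)--node[right]{$a_3$}(x2)--node[right]{$a_1$}(x3)--node[left]{$a_2$}(x1);
\draw[thick] (y1)--node[left]{$b_3$}(y2)--node[left]{$b_1$}(y3)--node[right]{$b_2$}(y1);
\foreach \i in {1,2,3}{
 \draw[thick] (x\i)--node[above]{$e_\i$}(z\i)--node[above]{$f_\i$}(y\i);
 \draw[thick,dashed] (z\i)--++(0.45,-0.7) node[right]{$g_\i$};
}
\end{tikzpicture}
\end{center}
\caption{The graph $D$. The dashed edges lead to the rest of the multigraph.}
\label{fig:D}
\end{figure}

\begin{THM}\label{thm:cubic}
If a cubic multigraph $G$ contains $D$ as an induced subgraph, then $G$ is not $3$-edge-paintable.
\end{THM}

\pf Let $R=V(G)\setminus V(D)$. Since $|V(G)|$ is even, both $R$ and $V(G)\setminus\{x_1,x_2,x_3\}$ have odd size. Their boundaries are $\{g_1,g_2,g_3\}$ and $\{e_1,e_2,e_3\}$, respectively. Lister plays in two steps. In Step~1, she uses the first triangle to remove tokens from the edges $e_i$. The outcome tells her where to attack the second triangle in Step~2. She marks no edge inside $R$ before her final application of Lemma~\ref{lem:lists} or Lemma~\ref{lem:cut}.

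\begin{center}Step 1\end{center}

We show that Lister can either win or reach a position with the following property:
\begin{quote}
$(*)$ There are distinct $i,j$ such that $e_i$ and $e_j$ are uncolored, $t(e_i)=1$ and $t(e_j)=2$. Only edges incident with $x_1$, $x_2$ or $x_3$ have been marked.
\end{quote}

In the first round, Lister marks $\partial(x_1)=\{e_1,a_2,a_3\}$. By interchanging the indices $2$ and $3$ if necessary, we may assume that Painter colors $e_1$ or $a_3$. In the second round, she marks the uncolored edges of $\partial(x_2)=\{e_2,a_1,a_3\}$. The table lists the five possible outcomes and the remaining tokens, with a dash for a colored edge.
\[
\begin{array}{c|c|cccccc}
 & \text{Painter's choices} & e_1&e_2&e_3&a_1&a_2&a_3\\ \hline
(1)& a_3,\ e_2 & 2&-&3&2&2&-\\
(2)& e_1,\ a_3 & -&2&3&2&2&-\\
(3)& e_1,\ e_2 & -&-&3&2&2&1\\
(4)& e_1,\ a_1 & -&2&3&-&2&1\\
(5)& a_3,\ a_1 & 2&2&3&-&2&-
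\end{array}
\]

In (1) and (2), Lemma~\ref{lem:force}(ii) applied to $a_1,a_2,e_3$ leaves $e_3$ with one token, which gives $(*)$.

In (3), the pairwise adjacent edges $a_1,a_2,a_3$ have at most two tokens each, so Lister wins.

In (4), she plays $a_3$ against $\{e_2,a_2\}$ and then $a_2$ against $\{e_3\}$. Now $t(e_2)=1$ and $t(e_3)=2$, which gives $(*)$.

In (5), she marks $\{a_2,e_3\}$. If Painter colors $a_2$, then $e_1,e_2,e_3$ have two tokens each, and she wins by Lemma~\ref{lem:cut} with $X=V(G)\setminus\{x_1,x_2,x_3\}$. If he colors $e_3$, then $t(a_2)=1$, and she plays $a_2$ against $\{e_1\}$. Now $t(e_1)=1$ and $t(e_2)=2$, which gives $(*)$.

\begin{center}Step 2\end{center}

Every permutation of the indices is an automorphism of $D$. So we may assume that $(*)$ holds with $t(e_3)=1$ and $t(e_1)=2$. Lister plays $e_3$ against $\{f_3,g_3\}$. At this point,
\[
t(e_1)=t(f_3)=t(g_3)=2,
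\]
while $f_1,f_2,g_1,g_2,b_1,b_2,b_3$ and all edges inside $R$ are uncolored with three tokens each. She now marks $\partial(y_2)=\{f_2,b_1,b_3\}$.

\medskip
\noindent\textbf{Case 1.} Painter colors $b_1$.

Then $t(f_2)=t(b_3)=2$. Define
\[
L(e_1)=\{1,2\},\qquad L(f_3)=L(g_3)=\{1,3\},\qquad L(f_2)=L(b_3)=\{2,3\},
\]
and give the list $\{1,2,3\}$ to $f_1,b_2,g_1,g_2$ and to every edge inside $R$. By Lemma~\ref{lem:lists}, it suffices to show that these edges have no proper coloring $\varphi$ from their lists. Suppose that $\varphi$ exists. By Lemma~\ref{lem:parity} applied to $R$,
\begin{equation}\label{eq:g}
\{\varphi(g_1),\varphi(g_2),\varphi(g_3)\}=\{1,2,3\}.
\end{equation}
All three colors appear at $z_1$, and $3\notin L(e_1)$. Hence $\varphi(f_1)=3$ or $\varphi(g_1)=3$.

If $\varphi(f_1)=3$, then $\varphi(b_3)=2$ and $\varphi(b_2)=1$. These colors force $\varphi(f_2)=3$ and $\varphi(f_3)=3$, respectively. Since $g_i$ is adjacent to $f_i$ for each $i$, no $g_i$ has color $3$. This contradicts~\eqref{eq:g}.

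If $\varphi(g_1)=3$, then \eqref{eq:g} gives $\varphi(g_3)=1$ and $\varphi(g_2)=2$. These colors force $\varphi(f_3)=\varphi(f_2)=3$. The three edges $f_1,b_2,b_3$ at $y_1$ are adjacent to $g_1,f_3,f_2$, respectively. So none of the edges at $y_1$ has color $3$, which is impossible.

\medskip
\noindent\textbf{Case 2.} Painter colors $f_2$ or $b_3$.

Let $d$ be the one of these two edges that is still uncolored. Then $t(d)=t(b_1)=2$. We will use the following observation. If $b_2$ is uncolored with one token while $t(e_1)=2$ and $t(f_1)=t(g_1)=3$, then Lister can \emph{reduce $g_1$} to one token. Indeed, she plays $b_2$ against $\{f_1\}$ and then applies Lemma~\ref{lem:force}(ii) to $e_1,f_1,g_1$.

Lister marks $\partial(y_3)=\{f_3,b_1,b_2\}$. If Painter colors $b_2$, then the adjacent edges $f_3$ and $b_1$ have one token each, and she wins.

If Painter colors $b_1$, then $t(f_3)=1$ and $t(b_2)=2$. Lister plays $f_3$ against $\{b_2,g_3\}$, leaving both with one token, and then reduces $g_1$. Now $t(g_1)=t(g_3)=1$ and $g_2$ is uncolored, so she wins by Lemma~\ref{lem:cut} with $X=R$.

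Finally, if Painter colors $f_3$, then $t(b_1)=1$ and $t(b_2)=2$. Lister plays $b_1$ against $\{b_2,d\}$, leaving both with one token. If $d=b_3$, then these two edges are adjacent, and she wins. If $d=f_2$, she plays $f_2$ against $\{g_2\}$ and then reduces $g_1$. Now $t(g_1)=1$ and $t(g_2)=t(g_3)=2$, so she again wins by Lemma~\ref{lem:cut} with $X=R$. \qed

\medskip
The list assignment in Case~1 expresses a classical property of the Petersen graph with a three-vertex path deleted, which is the inverting component used by Holyer~\cite{Holyer}. The preceding moves force this obstruction to appear even when $G$ is class~1.

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:ten}}.\quad
The graph $G_{10}$ is class~1 by Lemma~\ref{lem:triangle}, since $K_{3,3}$ is class~1. It consists of $D$ and one further vertex adjacent to $z_1,z_2,z_3$, so Theorem~\ref{thm:cubic} applies. \qed

\section{Proof of Theorem~\ref{thm:main}}

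In a $k$-regular multigraph, Lister can begin by marking all uncolored edges for $k-3$ rounds. Painter then decides which cubic multigraph remains. The next lemma will let us place copies of $D$ so that he cannot avoid all of them.

In a sequence of triangle expansions, the \emph{descendants} of a vertex $v$ are $v$ itself and, recursively, the vertices created by expanding a descendant of $v$.

\begin{LEM}\label{lem:frame}
Let $H$ be a $k$-regular multigraph, let $v\in V(H)$, let $F,A\subseteq\partial(v)$ be disjoint, and let $0\le s\le|A|$ be an integer. Set $m=\binom{|A|}{s}$. By triangle expansions at descendants of $v$, we can obtain a multigraph $H'$ containing distinct descendants $w_1,\ldots,w_m$ of $v$ and sets $T_j\subseteq\partial(w_j)$ of size $|F|+s$ with the following property. For every edge $k$-coloring $\varphi$ of $H'$ and every $S\subseteq\varphi(A)$ with $|S|=s$, some $j$ satisfies
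\[
\varphi(T_j)=\varphi(F)\cup S.
\]
\end{LEM}

\pf We use induction on $|A|$. If $s=0$ or $s=|A|$, let $H'=H$ and $w_1=v$, and take $T_1=F$ or $T_1=F\cup A$, respectively.

Suppose $0<s<|A|$. Expand $v$ with respect to
\[
(X_1,X_2,X_3)=\bigl(F,\ A,\ \partial(v)\setminus(F\cup A)\bigr).
\]
Then $F$ and $Y_2$ are disjoint subsets of $\partial(v_1)$, and $Y_1$ and $Y_2$ are disjoint subsets of $\partial(v_3)$. Choose $e\in Y_2$ and let $A'=Y_2\setminus\{e\}$, so that $|A'|=|A|-1$. Apply the induction hypothesis first at $v_1$ with $(F\cup\{e\},A',s-1)$, and then at $v_3$ with $(Y_1,A',s)$. The second application does not change the set of edges at any vertex selected in the first. Together, the two applications select
\[
\binom{|A|-1}{s-1}+\binom{|A|-1}{s}=m
\]
distinct vertices, each with a set of $|F|+s$ incident edges.

Let $\varphi$ be an edge $k$-coloring of the resulting multigraph $H'$, and let $S\subseteq\varphi(A)$ with $|S|=s$. By Lemma~\ref{lem:triangle}, $\varphi$ restricts to an edge $k$-coloring of each intermediate multigraph, and $\varphi(Y_1)=\varphi(F)$ and $\varphi(Y_2)=\varphi(A)$. If $\varphi(e)\in S$, then $S\setminus\{\varphi(e)\}\subseteq\varphi(A')$, and the first application provides the required $T_j$. Otherwise $S\subseteq\varphi(A')$, and the second application provides it. \qed

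\medskip
For an edge $k$-coloring $\varphi$ of a multigraph $G$ and $S\subseteq[1,k]$, let $G_{\varphi,S}$ be the spanning subgraph formed by the edges with colors in $S$.

\begin{LEM}\label{lem:unavoidable}
For every $k\ge3$, there is a $k$-regular class~1 multigraph $G$ such that $G_{\varphi,S}$ contains $D$ as an induced subgraph for every edge $k$-coloring $\varphi$ of $G$ and every $S\subseteq[1,k]$ with $|S|=3$.
\end{LEM}

\pf Let $H$ consist of two vertices joined by $k$ parallel edges. Apply Lemma~\ref{lem:frame} at one of them with $F=\emptyset$, $A=E(H)$ and $s=3$. We obtain a $k$-regular multigraph $H'$, distinct vertices $w_1,\ldots,w_m$, and three-element sets $T_j\subseteq\partial(w_j)$. By Lemma~\ref{lem:triangle}, $H'$ is class~1 and each of its edge $k$-colorings uses all colors on $A$. Hence, in each such coloring, every set of three colors is the color set of some $T_j$.

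Let $D_k$ be obtained from $D$ by adding $k-3$ new edges between each of the four pairs
\begin{equation}\label{eq:pairs}
x_2x_3,\qquad y_2y_3,\qquad y_1z_1,\qquad z_2z_3.
\end{equation}
We form $G$ by replacing each $w_j$ with its own copy of $D_k$. The three edges of $T_j$ are attached to $z_1,z_2,z_3$, one to each, and we call them $g_1,g_2,g_3$ accordingly. The other $k-3$ edges of $\partial(w_j)$ are attached to $x_1$. Every vertex of $G$ then has degree $k$.

We first check that $G$ is class~1. Take an edge $k$-coloring of $H'$ and consider one copy of $D_k$. Let $\alpha_i$ be the color of $g_i$, with indices taken modulo $3$. Give $e_i$ and $a_i$ the color $\alpha_{i+1}$, and give $f_i$ and $b_i$ the color $\alpha_{i+2}$. For each pair in~\eqref{eq:pairs}, use the remaining $k-3$ colors on the $k-3$ added edges. These four pairs are disjoint and avoid $x_1$, so the coloring is proper.

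Now let $\varphi$ be any edge $k$-coloring of $G$, and let $|S|=3$. Each copy of $D_k$ has nine vertices and $k$ boundary edges. By Lemma~\ref{lem:parity}, these boundary edges have distinct colors, so $\varphi$ restricts to an edge $k$-coloring of $H'$. Choose $j$ with $\varphi(T_j)=S$, and consider the copy of $D_k$ that replaced $w_j$.

Let $M$ be the class of a color outside $S$. It is a perfect matching of $G$, and its unique edge leaving the copy is incident with $x_1$. The $k$ edges inside $\{x_1,x_2,x_3\}$ are pairwise adjacent, so $M$ contains one of them. Thus $M$ matches $x_2$ with $x_3$. In the same way, $M$ contains an edge inside $\{y_1,y_2,y_3\}$, so at most one $z_i$ is matched to a vertex of that triangle. No $z_i$ is matched to an $x$-vertex or to a vertex outside the copy. Therefore two of the $z_i$ are matched to each other, and they must be $z_2$ and $z_3$. It follows that $M$ matches $z_1$ with $y_1$, and $y_2$ with $y_3$.

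Hence, inside this copy, each of the $k-3$ colors outside $S$ appears on exactly one edge of each pair in~\eqref{eq:pairs} and on no other edge. Deleting these color classes leaves an induced copy of $D$. \qed

\begin{THM1}
For every integer $k\ge3$, there are infinitely many connected simple $k$-regular graphs $G$ with $\chi'(G)=k$ and $\chi'_P(G)\ge k+1$.
\end{THM1}

\pf Let $G$ be the multigraph of Lemma~\ref{lem:unavoidable}, with $k$ tokens on each edge. In each of the first $k-3$ rounds, Lister marks all uncolored edges. Let $M_1,\ldots,M_{k-3}$ be Painter's replies, and let $G'$ be the spanning subgraph formed by the remaining edges. Each edge of $G'$ has three tokens.

If $G'$ has no edge $3$-coloring, then Lister wins by Lemma~\ref{lem:lists} with all lists equal to $\{1,2,3\}$. Otherwise, an edge $3$-coloring of $G'$ together with $M_1,\ldots,M_{k-3}$ gives an edge $k$-coloring $\varphi$ of $G$, and $G'=G_{\varphi,S}$ for a set $S$ of three colors. Then $G'$ is cubic, and it contains $D$ as an induced subgraph by Lemma~\ref{lem:unavoidable}. So Lister wins by Theorem~\ref{thm:cubic}.

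Thus $G$ is not $k$-edge-paintable. Since Painter can play independently on different components, some component of $G$ is not $k$-edge-paintable. This component is $k$-regular and class~1. Starting from it and applying Lemma~\ref{lem:simple} repeatedly, we obtain infinitely many graphs with the required properties. \qed

\begin{thebibliography}{99}

\bibitem{AT}
N.~Alon and M.~Tarsi, Colorings and orientations of graphs, \emph{Combinatorica} 12 (1992), 125--134.

\bibitem{CFS}
G.~Chen, F.~Folz and S.~Shan, A sharp form of the Overfull Conjecture, arXiv:2611.32763, 2026.

\bibitem{EG}
M.~N.~Ellingham and L.~Goddyn, List edge colourings of some 1-factorable multigraphs, \emph{Combinatorica} 16 (1996), 343--352.

\bibitem{Galvin}
F.~Galvin, The list chromatic index of a bipartite multigraph, \emph{J. Combin. Theory Ser. B} 63 (1995), 153--158.

\bibitem{GKO}
S.~Glock, D.~K\"uhn and D.~Osthus, Optimal path and cycle decompositions of dense quasirandom graphs, \emph{J. Combin. Theory Ser. B} 118 (2016), 88--108.

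\bibitem{HJ}
R.~H\"aggkvist and J.~Janssen, New bounds on the list-chromatic index of the complete graph and other simple graphs, \emph{Combin. Probab. Comput.} 6 (1997), 295--313.

\bibitem{Holyer}
I.~Holyer, The NP-completeness of edge-coloring, \emph{SIAM J. Comput.} 10 (1981), 718--720.

\bibitem{JT}
T.~R.~Jensen and B.~Toft, \emph{Graph Coloring Problems}, Wiley, New York, 1995.

\bibitem{Kahn}
J.~Kahn, Asymptotics of the list-chromatic index for multigraphs, \emph{Random Structures Algorithms} 17 (2000), 117--156.

\bibitem{Meredith}
G.~H.~J.~Meredith, Regular $n$-valent $n$-connected nonHamiltonian non-$n$-edge-colorable graphs, \emph{J. Combin. Theory Ser. B} 14 (1973), 55--60.

\bibitem{Noel}
J.~A.~Noel, The List Total Colouring Conjecture is false, arXiv:2609.38417, 2026.

\bibitem{Sch09}
U.~Schauz, Mr.~Paint and Mrs.~Correct, \emph{Electron. J. Combin.} 16 (2009), R77.

\bibitem{Sch10}
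U.~Schauz, Flexible color lists in Alon and Tarsi's theorem, and time scheduling with unreliable participants, \emph{Electron. J. Combin.} 17 (2010), R13.

\bibitem{Sch14}
U.~Schauz, Proof of the list edge coloring conjecture for complete graphs of prime degree, \emph{Electron. J. Combin.} 21 (2014), P3.43.

\bibitem{Shan}
S.~Shan, Chromatic index of dense quasirandom graphs, arXiv preprint, April 2021.

\bibitem{Zhu}
X.~Zhu, On-line list colouring of graphs, \emph{Electron. J. Combin.} 16 (2009), R127.

\end{thebibliography}

\end{document}
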